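\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ci}{\mathcal{C}_{\mathrm{int}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
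\title[Integrality, self-duality and twists of order five]
{Modular categories: integrality, self-duality and twists of order five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruillard and Rowell gave two conditions under which a modular category is integral: the twist matrix $T$ has order $2$, $3$, $4$ or $6$, or the unit is the only self-dual simple object. We show that both are cases of one theorem. Away from the prime $2$, the conductor of the field of dimensions divides the order of $T$ on the self-dual simple objects alone. An example shows that the prime $2$ must be excluded. We then treat $T^5=I$, the first case in which integrality fails. We prove that a pseudo-unitary modular category with $T^5=I$ is a product of Fibonacci categories and an integral category, provided that it has fewer than $10^{60}$ self-dual simple objects or no simple object of dimension divisible by $5$.
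\end{abstract}
\maketitle

\section{Introduction}
There are finitely many modular categories of each rank \cite{BNRW}, but explicit lists exist only for small ranks. Modular data have been classified up to rank $12$ \cite{NRW} and searched numerically up to rank $22$ \cite{Atlas}. For integral categories the classification reaches rank $14$, and rank $25$ in odd dimension \cite{ABPP,DP}.

One can instead leave the rank free and restrict the order $N$ of the twist matrix $T$. The main theorem of Bruillard and Rowell \cite{BR} says that a modular category is integral if $N\in\{2,3,4,6\}$, or if $\one$ is its only self-dual simple object. The first statement rests on the theorem of Ng and Schauenburg \cite{NS} that the $S$-matrix is defined over $\Q(\zeta_N)$. The second is due to Hong and Rowell \cite{HR}. Since then Wan and Wang have completed the classification for $N=2$ \cite{WW}, and Schopieray has treated categories with at most three distinct twists \cite{Sch}.

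Our first result contains both statements. It puts no bound on the odd part of $N$ or on the number of self-dual objects.

\begin{thmA}
Let $\CC$ be a modular category whose twist matrix has order $N$. Then $\CC$ is integral in each of the following cases:
\begin{enumerate}
\item[(a)] $8\nmid N$, and $\theta_X^4=1$ for every self-dual simple object $X$;
\item[(b)] $4\nmid N$, and $\theta_X^6=1$ for every self-dual simple object $X$.
\end{enumerate}
\end{thmA}

This follows from Theorem \ref{field}, which applies to every modular category: all dimensions lie in the field generated by the twists of the self-dual simple objects and the roots of unity of $2$-power order dividing $N$. One would like to use the self-dual twists alone. Example \ref{counter} shows that this is impossible, and that the condition on $N$ cannot be omitted from either (a) or (b).

The extension of the results on twists to other orders is left open in \cite[Section 5]{BR}. The first remaining order is $5$, where the Fibonacci categories are not integral. Our second result says that, in a very large range, they account for all of the failure. Write $\Ci$ for the subcategory generated by the simple objects of integer dimension.

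\begin{thmB}
Let $\CC$ be a pseudo-unitary modular category with $T^5=I$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\CC$ has fewer than $10^{60}$ self-dual simple objects;
\item[(b)] no simple object of $\CC$ has dimension divisible by $5$.
\end{enumerate}
Then $\CC\simeq\Ci\boxtimes\mathcal F_1\boxtimes\cdots\boxtimes\mathcal F_n$ for some $n\geq0$, where each $\mathcal F_i$ is a Fibonacci category and $\Ci$ is an integral, group-theoretical modular category whose dimension is a power of $5$.
\end{thmB}

In particular the conclusion holds whenever the rank is less than $10^{60}$. We expect that it always holds, but we have not proved this. No computer search is used.

Section \ref{prelim} fixes notation and records a trace formula needed for both theorems. Theorems A and B are proved in Sections \ref{selfdual} and \ref{five}, and Section \ref{conclusions} describes what remains open.

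\section{Notation}\label{prelim}
We work over $\mathbb C$ and use the conventions of \cite{BK,BR}. The letters $X,Y,Z$ denote isomorphism classes of simple objects of a modular category $\CC$, with dimensions $d_X$, twists $\theta_X$ and fusion coefficients $N_{XY}^Z$. The entry $S_{XY}$ is the trace of the double braiding on $X\ot Y^*$. The matrix $S$ is symmetric and $S^2=\dim(\CC)\,C$, where $C$ is the permutation matrix of $X\mapsto X^*$. We put $\zeta_k=e^{2\pi i/k}$, and write $k_2$ and $k_{\mathrm{odd}}$ for the $2$-part and the odd part of a positive integer $k$.

Let $A$ be the Grothendieck ring. Matrices act on $A\ot\mathbb C$ in the basis of simple objects, and $N_x$ is the matrix of multiplication by $x$. The characters of $A$ are the distinct maps $\chi_Y(X)=S_{XY}/d_Y$, and $SN_xS^{-1}$ is diagonal with entries $\chi_Y(x)$. We have $\chi_{Y^*}=\overline{\chi_Y}$ and $|\chi_Y(X)|\leq\FPdim(X)$. If $\tau(x)$ is the coefficient of $\one$ in $x$, the orthogonality relations read
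\begin{equation}\label{orth}
\tau(x)=\sum_Y\mu_Y\chi_Y(x),\qquad
\sum_X|\chi_Y(X)|^2=\mu_Y^{-1},\qquad \mu_Y:=\frac{d_Y^2}{\dim(\CC)}.
\end{equation}
In particular $d_Y^2$ divides $\dim(\CC)$ as an algebraic integer. A Galois automorphism $\sigma$ permutes the simple objects by the rule $\sigma(\chi_Y(X))=\chi_{Y^\sigma}(X)$.

We use three facts about the order $N$ of $T$.
\begin{enumerate}
\item[(F1)] The entries of $S$ lie in $\Q(\zeta_N)$ \cite[Prop.~5.7]{NS}.
\item[(F2)] The same prime ideals of $\Z[\zeta_N]$ divide $N$ and $\dim(\CC)$ \cite[Theorem 3.9]{BNRW}.
\item[(F3)] There are scalar multiples $s,t$ of $S,T$ such that
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto s$,
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto t$
is a representation of $SL(2,\Z/L)$ over $\Q(\zeta_L)$. Here $L$ is the order of $t$, and $N\mid L$. If $ab\equiv1\pmod L$ and $\sigma(\zeta_L)=\zeta_L^a$, then $t^ast^bst^as^{-1}$ is a signed permutation matrix with nonzero entries in the positions $(Y,Y^\sigma)$ \cite[Theorem II]{DLN}.
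\end{enumerate}

For $k\geq1$ and $x\in A\ot\mathbb C$ set
\[
W_k(x)=S^{-1}T^{-k}N_xT^kS.
\]
The next lemma is a form of the formula for generalized Frobenius--Schur indicators in \cite{NS}. We recall the argument in order to fix conventions.

\begin{lemma}\label{rotation}
Let $X$ be simple and $k\geq1$. For each $Y$ there is an operator $r_Y$ on $\Hom(Y,X^{\ot k})$ such that $r_Y^k=\theta_Y$ and
\[
W_k(X)\one=\sum_Y\tr(r_Y)\,Y.
\]
\end{lemma}
\begin{proof}
Let $c$ be the braiding and put $r=c_{X,X^{\ot(k-1)}}\circ(\theta_X\ot\mathrm{id})$. Then $r^k$ is the twist of $X^{\ot k}$. Let $r_Y$ be composition with $r$.

Close the ribbon braid $r$ and add its axis, coloured by $Z^*$. Decomposing $X^{\ot k}$ into simple objects evaluates this link as $\sum_Y\tr(r_Y)S_{YZ}$. The link is also the $(2,2k)$ torus link, with framing $k$ on the component $X$ and framing $0$ on the component $Z^*$. Decomposing $X\ot Z^*$ evaluates it as
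\[
\theta_X^k\sum_Y N_{XZ^*}^{Y^*}\Big(\frac{\theta_Y}{\theta_X\theta_Z}\Big)^kd_Y
=\theta_Z^{-k}\sum_YN_{XY}^Z\theta_Y^kd_Y .
\]
This is the $Z$-coordinate of $T^{-k}N_XT^kS\one$.
\end{proof}

For $k=1$ the lemma gives $W_1(x)\one=Tx$. As $W_1$ is multiplicative, $W_1(x)Ty=T(xy)$, that is,
\begin{equation}\label{Wone}
W_1(x)=TN_xT^{-1}.
\end{equation}

\section{Twists of Self-dual Objects}\label{selfdual}
In this section $\CC$ is any modular category, and $M$ is the least positive integer such that $\theta_X^M=1$ for all self-dual simple $X$. Thus $M$ divides $N$. We will prove:

\begin{theorem}\label{field}
Let $e=N_2M_{\mathrm{odd}}$. If $Y$ is self-dual, then $S_{XY}/d_Y\in\Q(\zeta_e)$ for all $X$. In particular $d_X$ and $\FPdim(X)$ lie in $\Q(\zeta_e)$ for all $X$.
\end{theorem}

The idea is to reduce the representation in (F3) modulo $2$ and keep only the rows and columns fixed by duality. This operation is the Brauer homomorphism of modular representation theory. Reduction of the modular representation at a prime over $2$ is also used, for another purpose, by Meng, Schopieray and Yu \cite{MSY}. When $N$ is even, $s$ itself cannot be reduced modulo $2$, so we first check that the odd part of the representation can.

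Let $\OO$ be the localization of $\Z[\zeta_L]$ at a prime over $2$. Let $\fp=(\varpi)$ be its maximal ideal and $F=\OO/\fp$. Fix a power $k>1$ of $|F|$ that is divisible by $L_2$. Since $F$ contains an element of multiplicative order $L_{\mathrm{odd}}$,
\begin{equation}\label{kchoice}
k\equiv0\pmod{L_2},\qquad k\equiv1\pmod{L_{\mathrm{odd}}}.
\end{equation}

\begin{lemma}\label{twointegral}
The matrix $S^{-1}T^kS$ has entries in $\OO$.
\end{lemma}
\begin{proof}
Let $\lambda$ be an eigenvalue of the operator $r_Y$ of Lemma \ref{rotation}. Modulo a prime over $\fp$ we have $\lambda^k=\theta_Y\equiv\theta_Y^k$. Hence $\lambda\equiv\theta_Y$, because $k$ is a power of $2$. So $\tr(r_Y)\equiv\theta_Y\dim\Hom(Y,X^{\ot k})$, which says that $W_k(X)\one\equiv T(X^k)$. The map $x\mapsto x^k$ is $F$-linear on $A\ot F$, and therefore
\begin{equation}\label{frob}
W_k(x)\one\equiv T(x^k)\pmod{\fp}\qquad\text{for all }x\in A\ot\OO.
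\end{equation}

Since $T^k$ is diagonal, $S^{-1}T^kS=N_y$ for some $y\in A\ot\Q(\zeta_L)$, and $y^k=y$ by \eqref{kchoice}. Consider the decomposition
\[
SL(2,\Z/L)=SL(2,\Z/L_2)\times SL(2,\Z/L_{\mathrm{odd}}).
\]
By \eqref{kchoice}, $t^{k-1}$ comes from the first factor and $s^{-1}t^ks$ from the second. Thus $T^{k-1}$ commutes with $N_y$, and $W_k(y)\one=W_1(y)\one=Ty$.

Suppose $y\notin A\ot\OO$. Choose $j\geq1$ so that $x=\varpi^jy$ lies in $A\ot\OO$ and is nonzero modulo $\fp$. Then $x^k=\varpi^{j(k-1)}x\equiv0$, so \eqref{frob} gives $Tx=W_k(x)\one\equiv0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $P$ be a matrix over $\OO$ that commutes with $C$. Define $\Br(P)$ to be the reduction modulo $\fp$ of the submatrix of $P$ indexed by the self-dual objects. If $Q$ is another such matrix and $X,Y$ are self-dual, then $P_{XZ}Q_{ZY}=P_{XZ^*}Q_{Z^*Y}$. So the terms of $(PQ)_{XY}$ with $Z\neq Z^*$ cancel in pairs modulo $2$, and
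\[
\Br(PQ)=\Br(P)\Br(Q).
\]

Put $t_*=sts^{-1}=s^{-1}ts$. The relations of $SL(2,\Z)$ give $tt_*t=t_*tt_*=s^{-1}$. By \eqref{kchoice}, the matrices $u=t^k$ and $v=t_*^k$ are the components of $t$ and $t_*$ coming from $SL(2,\Z/L_{\mathrm{odd}})$, so $uvu=vuv$. They have finite order and commute with $C$, and their entries lie in $\OO$ by Lemma \ref{twointegral}. Hence $\Br$ is a representation of the group $\langle u,v\rangle$. By the definition of $M$, the matrix $\Br(u)^{M_{\mathrm{odd}}}$ is scalar. The same holds for $v=(uv)u(uv)^{-1}$.

Take an automorphism of $\Q(\zeta_N)$ that fixes $\zeta_e$. It extends to an automorphism $\sigma:\zeta_L\mapsto\zeta_L^a$ with $a\equiv1\pmod{L_2M_{\mathrm{odd}}}$. Let $ab\equiv1\pmod L$. The signed permutation matrix in (F3) is
\[
G=t^at_*^bt^a(tt_*t)^{-1}=u^av^bu^a(uvu)^{-1}.
\]
The second equality holds because $a\equiv b\equiv1\pmod{L_2}$, so that the component of this word in $SL(2,\Z/L_2)$ is trivial. Since also $a\equiv b\equiv1\pmod{M_{\mathrm{odd}}}$, the matrix $\Br(G)$ is a nonzero scalar. Thus $G_{YY}\neq0$, that is $Y^\sigma=Y$, for every self-dual $Y$. So $\sigma$ fixes the values of $\chi_Y$, and by (F1) they lie in $\Q(\zeta_e)$.

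Finally, $\dim$ and $\FPdim$ are real-valued characters of $A$. Each is therefore of the form $\chi_Y$ with $Y$ self-dual.
\end{proof}

\begin{proof}[Proof of Theorem A]
In case (a) $e$ divides $4$, and in case (b) $e$ divides $6$. In both cases the real algebraic integers of $\Q(\zeta_e)$ lie in $\Z$.
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem A applies directly when $N\in\{2,3,4,6\}$. If $\one$ is the only self-dual simple object, then $\dim(\CC)\equiv1\pmod2$. So $N$ is odd by (F2), and Theorem A applies again. It also applies to categories that satisfy neither condition. For example, the double of the Frobenius group $(\Z/2)^3\rtimes\Z/7$ has $N=14$ and $M=2$.
\item Let $e\geq5$ be odd. The integer-spin part of $SU(2)_{e-2}$ has $N=M=e$ and an object of dimension $1+2\cos(2\pi/e)$. So for odd $N$ the conductor in Theorem \ref{field} is attained.
\end{itemize}
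\end{remark}

The next example shows that $N_2$ cannot be replaced by $M_2$.

\begin{example}\label{counter}
Let $\mathcal I$ be a unitary Ising category, with simple objects $\one,\psi,\xi$, where $d_\xi=\sqrt2$, $\theta_\psi=-1$ and $\theta_\xi=\zeta_{16}$. Let $\mathcal P$ be the double of $\Z/4$, with simple objects $(j,l)\in(\Z/4)^2$ and twists $i^{jl}$. In $\mathcal I\boxtimes\mathcal I^{\mathrm{rev}}\boxtimes\mathcal P$ the object $z=(\psi,\psi,(0,2))$ generates $\Rep(\Z/2)$. Let $\CC$ be the modularization \cite{Bru} of its centralizer.

A simple object $(X,Y,(j,l))$ centralizes $z$ exactly when the number of occurrences of $\xi$ among $X,Y$ has the parity of $j$. Tensoring with $z$ acts freely on these objects, so the simple objects of $\CC$ are the orbits, with unchanged dimensions and twists. A self-dual orbit has $j$ even. Then $X$ and $Y$ are both invertible or both equal to $\xi$, and the twist is $\pm1$. Thus $M=2$. But $(\xi,\one,(1,0))$ has dimension $\sqrt2$.
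\end{example}

\section{Twist Matrices of Order Five}\label{five}
Throughout this section $\CC$ is a pseudo-unitary modular category with $T^5=I$. Its spherical structure differs from the positive one \cite[Prop.~8.23]{ENO} by a $\Z/2$-grading. This grading is trivial, since $\dim(\CC)$ is prime to $2$ by (F2). Hence $d_X=\FPdim(X)$.

Put
\[
\phi=\frac{1+\sqrt5}{2},\qquad q=-\phi^{-2}=1-\frac{\sqrt5}{\phi}.
\]
Let $\sigma$ be the automorphism $\zeta_5\mapsto\zeta_5^2$. Then $\sigma(\phi)=q\phi$, and $\sigma^2$ is complex conjugation. A \emph{Fibonacci category} is a modular category with two simple objects $\one,X$, where $X\ot X=\one\oplus X$ and $d_X=\phi$. Its dimension is $\phi\sqrt5$.

Our main tool is the simple object $R=\one^\sigma$. It is self-dual because $\chi_R$ is real, and $R^\sigma=\one$. We first find the dimensions, then bound $\dim(\CC)$ from both sides in terms of $d_R$, and finally use these bounds to produce a Fibonacci subcategory.

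\begin{lemma}\label{dims}\leavevmode
\begin{enumerate}
\item[(i)] For all $X,Y$ we have $X^5\in\Z+5A$ and $\chi_Y(X)\equiv d_X\pmod{1-\zeta_5}$.
\item[(ii)] There are integers $n,m,a_X,b_X\geq0$ such that
\[
\dim(\CC)=\phi^n(\sqrt5)^m,\qquad d_X=\phi^{a_X}5^{b_X}.
\]
They satisfy $a_{X^\sigma}=n-a_X$, $b_{X^\sigma}=b_X$ and $\chi_Y(R)=\phi^nq^{a_Y}$.
\item[(iii)] The simple objects of $\Ci$ are those with $a_X=0$, and $\dim(\Ci)$ is a power of $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The vector $S\one=\sum_Yd_YY$ is an eigenvector of $N_X$ with eigenvalue $d_X$. As $T^5=I$, we get $W_5(X)\one=d_X\one$. For $k=5$ the eigenvalues of $r_Y$ in Lemma \ref{rotation} are $25$th roots of unity, and for $Y\neq\one$ their sum is $0$. Reducing modulo $1-\zeta_{25}$ shows that their number is divisible by $5$. So $X^5\in\Z+5A$. It follows that $\chi_Y(X)^5\equiv d_X^5\pmod5$, which gives the congruence.

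(ii) By (F1), (F2) and \eqref{orth}, the numbers $\dim(\CC)$ and $d_X$ are positive elements of $\Z[\phi]$ with no prime divisor other than $\sqrt5$. Write $\dim(\CC)=\phi^n(\sqrt5)^m$ and $d_X=\phi^{a_X}(\sqrt5)^{c_X}$. By \eqref{orth}, $\sigma(\mu_X)=\mu_{X^\sigma}$. This gives $a_{X^\sigma}=n-a_X$ and $c_{X^\sigma}=c_X$, and in particular $d_R=\phi^n$. Since $|\sigma(d_X)|=|\chi_R(X)|\leq d_X$, we have $a_X\geq0$. The symmetry of $S$ gives
\[
\chi_Y(R)=d_R\,\sigma(d_Y)/d_Y=(-1)^{c_Y}\phi^nq^{a_Y}.
\]
As $q\equiv1\pmod{\sqrt5}$, part (i) forces $c_Y$ to be even.

(iii) Suppose $a_X=a_Y=0$. Applying $\sigma$ to $d_Xd_Y=\sum_ZN_{XY}^Zd_Z$ gives $\sum_ZN_{XY}^Zd_Z(1-q^{a_Z})=0$. So $a_Z=0$ whenever $N_{XY}^Z\neq0$. Finally, $\dim(\Ci)$ is an integer dividing $\dim(\CC)$ \cite[Prop.~8.15]{ENO}.
\end{proof}

We write $n(\CC)$ for the integer $n$ when several categories are present. It is additive under $\boxtimes$ and equals $1$ for a Fibonacci category. The proof of the upper bound uses the standard passage from a Frobenius congruence to divided powers.

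\begin{prop}\label{upper}
We have $\dim(\CC)/\dim(\Ci)\leq(\phi\sqrt5)^n$.
\end{prop}
\begin{proof}
Now let $\OO=\Z_5[\sqrt5]$, where $\Z_5$ is the ring of $5$-adic integers, and let $\Lambda=A\ot\OO$. The characters extend to $\Lambda$ with values in $\Z_5[\zeta_5]$. Let $\fm$ be the ideal of all $x\in\Lambda$ with $\chi_\one(x)\in\sqrt5\,\OO$.

Take $x\in\fm$. By Lemma \ref{dims}(i), $x^5\in c+5\Lambda$ for some $c\in\OO$. Applying $\chi_\one$ shows that $c\in5\OO$. So $x^5/5\in\Lambda$, and in fact $x^5/5\in\fm$. For $0\leq l<5$, the element $x^{5j+l}/(5j+l)!$ is a $5$-adic unit times $x^l(x^5/5)^j/j!$. By induction,
\begin{equation}\label{PD}
x^j/j!\in\Lambda\qquad\text{for all }x\in\fm\text{ and }j\geq0.
\end{equation}

Apply this to $x=\phi^{-n}R-1$. The series $w=\sum_{j\geq1}(-1)^{j-1}(j-1)!\,(x^j/j!)$ converges in $\Lambda$. By Lemma \ref{dims}(ii), $\chi_Y(w)=a_Y\log q$, where $\log$ is the $5$-adic logarithm. Since $q-1$ is a unit times $\sqrt5$, so is $\log q$. Therefore
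\[
y=\sqrt5\,(n-w/\log q)\in\fm,\qquad \chi_Y(y)=\sqrt5\,(n-a_Y).
\]
The formal series $\ell(z)=\log(1+\sqrt5z)/\sqrt5$ lies in $z\OO[[z]]$. By \eqref{PD}, $\exp(y\,\ell(z))$ lies in $\Lambda[[z]]$, and $\chi_Y$ sends it to $(1+\sqrt5z)^{n-a_Y}$. Let $E\in\Lambda$ be its coefficient of $z^n$. Since $0\leq a_Y\leq n$, the value $\chi_Y(E)$ is $(\sqrt5)^n$ if $a_Y=0$ and is $0$ otherwise. By \eqref{orth},
\[
(\sqrt5)^n\dim(\Ci)/\dim(\CC)=\tau(E)\in\OO.
\]
Thus $\dim(\CC)/\dim(\Ci)=\phi^n(\sqrt5)^j$ with $j\leq n$.
\end{proof}

For the lower bound we need the fusion rules of $R$. Relations of the following kind between indicators and fusion coefficients, for odd $N$, go back to Coste and Gannon \cite{CG}.

\begin{lemma}\label{square}
For all $X,Y$ we have $N_{XR}^Y\leq N_{XX}^{Y^\sigma}$. Moreover, $R\ot R$ is the direct sum of all self-dual simple objects, each taken once.
\end{lemma}
\begin{proof}
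We have $\sigma(S_{XY})=\sigma(d_Y)\chi_{Y^\sigma}(X)=\pm\phi^{-n}S_{XY^\sigma}$, with a sign depending only on $Y$. So $\sigma(S)=\phi^{-n}SH$, where $H$ is a matrix with $HY=\pm Y^\sigma$. Applying $\sigma$ to \eqref{Wone} gives $H^{-1}W_2(X)H=T^2N_XT^{-2}$. Since $H^{-1}\one=\pm R$,
\[
W_2(X)\one=\pm\theta_R^{-2}HT^2(XR).
\]
By Lemma \ref{rotation}, $N_{XR}^Y$ is the absolute value of the trace of an operator of finite order on $\Hom(Y^\sigma,X\ot X)$. This proves the inequality. For $Y=R$ that space has dimension $1$ if $X=X^*$ and $0$ otherwise. So $N_{RR}^{X^*}=N_{XR}^R$ equals $1$ or $0$ accordingly.
\end{proof}

\begin{prop}\label{lower}\leavevmode
\begin{enumerate}
\item[(i)] $\CC$ has at least $(\phi^3/\sqrt5)^n$ self-dual simple objects.
\item[(ii)] $\phi^{8n}\leq\dim(\CC)^3\sum_Y625^{-b_Y}\mu_Y$. In particular $\dim(\CC)\geq\phi^{8n/3}$.
\end{enumerate}
\end{prop}
\begin{proof}
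(i) By Lemma \ref{square} the number in question is $\tau(R^4)$. Keeping only the terms with $a_Y=0$ in \eqref{orth} gives $\tau(R^4)\geq\phi^{4n}\dim(\Ci)/\dim(\CC)$. Now use Proposition \ref{upper}.

(ii) By Lemma \ref{square}, $\tau(R^6)$ is the sum of the $N_{XY}^Z$ over all self-dual $X,Y,Z$. Hence, by \eqref{orth},
\[
\frac{\phi^{6n}}{\dim(\CC)}\leq\tau(R^6)\leq\sum_{X,Y,Z}(N_{XY}^Z)^2
=\sum_X\tr(N_XN_{X^*})=\sum_Y\mu_Y^{-1}.
\]
Since $d_Yd_{Y^\sigma}=\phi^n25^{b_Y}$, we have $\mu_{Y^\sigma}^{-1}=\dim(\CC)^2\phi^{-2n}625^{-b_Y}\mu_Y$. Summing over $Y$ gives the result.
\end{proof}

The two bounds nearly agree, as $\phi^{8/3}=3.608\ldots$ and $\phi\sqrt5=3.618\ldots$. So when $\Ci$ is trivial and $n$ is not too large, the objects whose dimension is a unit carry a substantial part of $\dim(\CC)$. We combine this with an integrality argument modelled on Burnside's argument for characters of finite groups.

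\begin{prop}\label{simple}
Suppose that $\CC$ is nontrivial, that it has no nontrivial proper fusion subcategory, and that $\Ci$ is trivial. If $n\leq216$, or if $b_Y=0$ for all $Y$, then $\CC$ is a Fibonacci category.
\end{prop}
\begin{proof}
Choose $X\neq\one$ with $a_X$ minimal. Write $a=a_X\geq1$, $b=b_X$, $d=d_X$ and $\nu=N_{XX}^{\one}\in\{0,1\}$.

\emph{Step 1: either $\CC$ is Fibonacci or $d\geq\phi^{2a}$.}
If $Z=Y^\sigma$ then $d_Y=\phi^{n-2a_Z}d_Z$. So Lemma \ref{square} and the choice of $X$ give
\[
d=\phi^{-n}\sum_YN_{XR}^Yd_Y\leq\sum_ZN_{XX}^Z\phi^{-2a_Z}d_Z\leq\nu+\phi^{-2a}(d^2-\nu).
\]
As $d>1$ and $\nu^2=\nu$, this says that $d+\nu\geq\phi^{2a}$.

Suppose $d<\phi^{2a}$. Then $\nu=1$ and $\phi^a-\phi^{-a}\leq5^b<\phi^a$. If $a\geq2$, then $5^b$ differs from the integer $\phi^a+\sigma(\phi)^a$ by at most $2\phi^{-a}<1$, so the two are equal. This is impossible, because that integer exceeds $1$ and is congruent to $2\phi^a$ modulo $\sqrt5$. Hence $a=1$ and $d=\phi$.

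It follows that $X\ot X=\one\oplus Z$ with $d_Z=\phi<2$, so $Z$ is simple. The complement of $X$ in $X\ot Z$ has dimension $1$. It is therefore $\one$, and $Z=X^*=X$. Since $X$ generates $\CC$, the category $\CC$ is Fibonacci.

From now on assume $d\geq\phi^{2a}$. Then $b>0$, so we are in the case $n\leq216$, and we seek a contradiction.

\emph{Step 2: if $b_Y=0$ and $Y\neq R$, then $|\chi_Y(X)|^2>6$.}
First we show that $|\chi_{Y^\sigma}(X)|<d$. By the triangle inequality, the simple objects $Z$ with $\chi_{Y^\sigma}(Z)=d_Z$ span a fusion subcategory. If $|\chi_{Y^\sigma}(X)|=d$, this subcategory contains $X\ot X^*$ for the same reason, so it is all of $\CC$. Then $Y^\sigma=\one$, that is $Y=R$, which was excluded.

Since $d_Y$ is a unit, the number $\omega=\chi_Y(X)/d=\chi_X(Y)/d_Y$ lies in $\Z[\zeta_5]$. By Lemma \ref{dims}(i), $\omega\equiv1\pmod{1-\zeta_5}$. So $\eta=\phi^{4a}\omega\bar\omega$ is a totally positive element of $\Z[\phi]$ with $\eta\equiv1\pmod{\sqrt5}$. Using $\sigma(d)^2=\phi^{-4a}d^2$ we find
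\[
\sigma(\eta)=|\chi_{Y^\sigma}(X)|^2/d^2<1.
\]
As $\eta\,\sigma(\eta)\geq1$, we have $\eta>1$. Thus $(\eta-1)(1-\sigma(\eta))$ is a positive integer divisible by $5$, and so $\eta>6$. Finally $|\chi_Y(X)|^2=d^2\phi^{-4a}\eta\geq\eta$.

\emph{Step 3.} Let $\mu$ be the sum of the $\mu_Y$ with $b_Y=0$. We have $|\chi_R(X)|=\phi^{-2a}d\geq1$. So \eqref{orth} and Step 2 give
\begin{equation}\label{parseval}
1=\tau(XX^*)=\sum_Y\mu_Y|\chi_Y(X)|^2\geq6\mu-5\mu_R.
\end{equation}
Put $\kappa=5\sqrt5/\phi^5=1+\phi^{-10}<1.0082$. Propositions \ref{upper} and \ref{lower}(ii) give
\[
\mu+\frac1{625}\geq\sum_Y625^{-b_Y}\mu_Y\geq\kappa^{-n},\qquad
\mu_R=\frac{\phi^{2n}}{\dim(\CC)}\leq\phi^{-2n/3}.
\]
Hence $6\mu-5\mu_R>6\kappa^{-n}-0.01-5\phi^{-2n/3}$. For $1\leq n\leq20$ we have $\kappa^{-n}>0.84$ and $5\phi^{-2n/3}<3.7$. For $21\leq n\leq216$ we have $\kappa^{-n}>0.17$ and $5\phi^{-2n/3}<0.006$. In both ranges $6\mu-5\mu_R>1$, which contradicts \eqref{parseval}.
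\end{proof}

\begin{proof}[Proof of Theorem B]
We have $\phi^3/\sqrt5>1.894$ and $1.894^{217}>10^{60}$. So in case (a) Proposition \ref{lower}(i) gives $n\leq216$. In case (b) all $b_Y$ vanish.

Let $\mathcal B$ be the centralizer of $\Ci$ in $\CC$. By \cite[Theorem 3.2]{Mu}, $\dim(\mathcal B)=\dim(\CC)/\dim(\Ci)$, and the symmetric center of $\mathcal B$ is $\mathcal E=\mathcal B\cap\Ci$. The twists of $\mathcal E$ are $\pm1$ and are fifth roots of unity, so they equal $1$. Thus $\mathcal E\simeq\Rep(\Gamma)$ for a finite group $\Gamma$, and $\mathcal B$ has a modularization $\DD$ \cite{Bru}. It is a modular category with
\begin{equation}\label{dimD}
|\Gamma|\dim(\DD)=\dim(\CC)/\dim(\Ci).
\end{equation}
The integer $|\Gamma|$ divides $\dim(\CC)$, so it is a power of $5$ and $n(\DD)=n$.

Every simple object $V$ of $\DD$ occurs in the image of a simple object $X$ of $\mathcal B$, and this image is a sum of $\Gamma$-conjugates of $V$. So $\theta_V=\theta_X$, and $d_X/d_V$ is a positive integer. Hence $\DD$ is pseudo-unitary and satisfies $T^5=I$, and in case (b) all $b_V$ vanish. If $d_V\in\Z$, then $X\in\mathcal E$ and so $V=\one$. Thus $\DD_{\mathrm{int}}$ is trivial.

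The symmetric center of any fusion subcategory of $\DD$ is integral, hence trivial. So every fusion subcategory of $\DD$ is modular, and is a Deligne factor by \cite[Theorem 4.2]{Mu}. Consequently $\DD$ is a (possibly empty) product of nontrivial categories $\DD_i$ without nontrivial proper fusion subcategories, and $\sum_in(\DD_i)=n$. By Proposition \ref{simple} each $\DD_i$ is Fibonacci. There are therefore $n$ factors, and $\dim(\DD)=(\phi\sqrt5)^n$.

Comparing \eqref{dimD} with Proposition \ref{upper} now gives $|\Gamma|=1$. So $\Ci$ is modular, $\mathcal B=\DD$, and $\CC\simeq\Ci\boxtimes\DD$. Finally $\Ci$ is integral of prime power dimension, so it is group-theoretical \cite{DGNO}.
\end{proof}

\section{Conclusions and Future Directions}\label{conclusions}
Theorem \ref{field} shows that an odd prime can ramify in the field of dimensions only if it divides the order of the twist of a self-dual simple object. At the prime $2$ the bound by $M$ fails, although in Example \ref{counter} the squares of the dimensions are still integers.

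\begin{question}
Is the conductor of the field generated by the numbers $d_X^2$ bounded in terms of $M$ alone?
\end{question}

For twists of order $5$ we have not been able to settle the following.

\begin{question}
Does the conclusion of Theorem B hold for every pseudo-unitary modular category with $T^5=I$?
\end{question}

A counterexample would be tightly constrained. The construction of $\DD$ above needs neither (a) nor (b). So Proposition \ref{upper}, equation \eqref{dimD} and Proposition \ref{lower}(ii) for $\DD$ give, in every case,
\[
\phi^{8n/3}\leq\dim(\CC)/\dim(\Ci)\leq(\phi\sqrt5)^n .
\]
The number $10^{60}$ comes from the small gap between these two bounds. Without pseudo-unitarity one must also allow the Galois conjugates of the Fibonacci categories as factors, and our argument does not cover such mixed products.

\begin{thebibliography}{99}
\bibitem{ABPP} M. A. Alekseyev, W. Bruns, S. Palcoux and F. V. Petrov, \emph{Classification of integral modular data up to rank 13}, arXiv:2302.01613.
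\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.
\bibitem{Atlas} J. Berean-Dutcher, C. C\'ordova, J. Parra-Martinez and R. Tuddenham, \emph{The Anyon Atlas}, arXiv:2610.25439.
\bibitem{Bru} A. Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).
\bibitem{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell and Z. Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016).
\bibitem{BR} P. Bruillard and E. C. Rowell, \emph{Modular categories, integrality and Egyptian fractions}, arXiv:1012.0814.
\bibitem{CG} A. Coste and T. Gannon, \emph{Congruence subgroups and rational conformal field theory}, arXiv:math/9909080.
\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015).
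\bibitem{DP} J. Dong and S. Palcoux, \emph{A new criterion for integral modular categorification}, arXiv:2510.10311.
\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Group-theoretical properties of nilpotent modular categories}, arXiv:0704.0195.
\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).
\bibitem{HR} S.-M. Hong and E. C. Rowell, \emph{On the classification of non-self-dual modular categories}, arXiv:0907.1051.
\bibitem{MSY} Y. Meng, A. Schopieray and Z. Yu, \emph{Fusion categories of prime global dimension}, arXiv:2612.46733.
\bibitem{Mu} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).
\bibitem{NRW} S.-H. Ng, E. C. Rowell and X.-G. Wen, \emph{Classification of modular data up to rank 12}, arXiv:2308.09670.
\bibitem{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010).
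\bibitem{Sch} A. Schopieray, \emph{Modular fusion categories with few twists}, arXiv:2509.02501.
\bibitem{WW} Z. Wan and Y. Wang, \emph{Classification of spherical fusion categories of Frobenius--Schur exponent 2}, arXiv:1811.02004.
\end{thebibliography}

\end{document}
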